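# Exact complex spectrum of disordered wires with a direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the density of complex eigenvalues of a long disordered wire in an imaginary vector potential. The result is exact for any number of channels, any energy and any strength of white-noise disorder, with or without time-reversal symmetry. It follows from a Langevin equation whose Gibbs states give all the Lyapunov exponents at complex energy. The spectrum consists of lines with a two-dimensional continuum between them. In a thick diffusive wire the localization-delocalization transition is continuous, contrary to the prediction drawn from the σ-model, and occurs at a field four times larger than predicted.

---

An imaginary vector potential can delocalize the states of a random system and drive their energies into the complex plane. Hatano and Nelson [1] found this effect for flux lines pulled away from columnar defects by a transverse magnetic field. For a wire with $N$ transverse channels, closed into a ring of length $L$, the Hamiltonian is

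$$
\mathcal H=(p+ih)^2+E_\perp+V(x),\qquad p=-i\partial_x,\quad h\ge0. \tag{1}
$$

Here $E_\perp$ is any fixed real symmetric $N\times N$ matrix, representing the transverse kinetic energy. The potential is a matrix white noise with weight $\exp[-\frac14\int\mathrm{tr}\,V^2dx]$. It is real symmetric ($\beta=1$), as for flux lines, or complex Hermitian ($\beta=2$) if time-reversal symmetry is broken. The disorder strength has been absorbed in the unit of length, so high energy means weak disorder.

In chains, $N=1$, the complex eigenvalues lie on arcs that grow continuously out of the real axis [1–3]. Wires were studied by Kolesnikov and Efetov [4], using the σ-model of Ref. [5] with $\beta=2$. They argued that a change of saddle point makes the transition abrupt: at $h=(8L_c)^{-1}$, where $L_c$ is the localization length, the real spectrum should jump to a broad distribution. Near the transition they obtained this distribution numerically.

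The spectrum of a multichannel ring is known to be governed by the *individual* Lyapunov exponents at *complex* energy [6,7]. Recent exact results for Eq. (1) with $E_\perp=0$ stop short of these quantities. Fyodorov and Le Doussal [8] and Fyodorov [9] found the sum of the exponents, the latter at complex energy and in all Dyson classes. This sum is harmonic off the real axis and does not locate the complex eigenvalues. Grabsch [10] found the individual exponents for $\beta=2$ at real energy. Below we obtain every exponent at complex energy for both $\beta=1$ and $\beta=2$, and with them the spectrum of Eq. (1).

Our main result is as follows. Let $z=\epsilon+iy$, and let $z_i$ be the eigenvalues of $\mathcal H$. For every continuous $f$ of compact support, $L^{-1}\sum_if(z_i)$ converges in probability as $L\to\infty$ to $\int fP\,d\epsilon\,dy$, where

$$
P(\epsilon,y)=\frac{1}{2\pi}\left(\partial_\epsilon^2+\partial_y^2\right)\Phi,\qquad 
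\Phi=\max_{0\le k\le N}\,(\Gamma_k-kh). \tag{2}
$$

Here $\Gamma_0=0$, and $\Gamma_k$ is the sum of the $k$ largest of the Lyapunov exponents $0\le\gamma_1\le\dots\le\gamma_N$ of the wire with $h=0$. For $y\neq0$,

$$
\Gamma_k=-\frac\beta4\,\partial_\epsilon\ln Z_k,\qquad 
Z_k=\int du\,dq\,dJ\;\delta\!\left(q^\dagger u-u^\dagger q-2yJ_-\right)e^{-F}, \tag{3}
$$

$$
F=\mathrm{tr}\left[q^\dagger q-u^\dagger E_\perp u+\frac{t^3}{12}+t\,(\epsilon+yJ_+)\right],\qquad t=u^\dagger u, \tag{4}
$$

with $J_\pm=(J\pm J^\dagger)/2$. The integration variables depend on the symmetry class:

- For $\beta=2$, $u$ and $q$ are complex $N\times k$ matrices, and $J=i$ is fixed.
- For $\beta=1$, $u$ and $q$ are real $N\times2k$ matrices. The matrix $J$ runs over real $2k\times2k$ matrices with $J^2=-1$, and $dJ$ is invariant under $J\to gJg^{-1}$.

For $\beta=2$ and $E_\perp=0$, Eq. (3) reduces, up to a constant, to

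$$
Z_k=\int_{t_i>0}\prod_{i<j}\frac{(t_i-t_j)^2}{t_i+t_j}\,
\prod_{i=1}^k t_i^{N-k-1/2}\exp\left(-\frac{t_i^3}{12}-\epsilon t_i-\frac{y^2}{t_i}\right)dt_i. \tag{5}
$$

At $y\to0$ this is the integral of Ref. [10], and at $k=N$ it is the normalization integral of Ref. [9].

Equation (2) gives a simple picture. Each curve $\gamma_j(z)=h$ carries eigenvalues with linear density $|\nabla\gamma_j|/2\pi$. Where exactly $k$ exponents exceed $h$, there is an areal density $\nabla^2\Gamma_k/2\pi$ off the real axis. It vanishes for $k=0$ and $k=N$, which explains its absence in chains. A change $\delta h$ alters $\Phi$ by at most $N|\delta h|$, so the distribution depends continuously on $h$. We shall see that continuity survives in the thick-wire limit, with critical field $(2L_c)^{-1}$.

We now give the derivation, starting with Eq. (2). The substitution $\phi=e^{hx}\psi$ turns $\mathcal H\phi=z\phi$ into

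$$
-\psi''+(E_\perp+V)\psi=z\psi. \tag{6}
$$

Let $T_x(z)$ be the $2N\times2N$ transfer matrix that propagates $(\psi,\psi')$ from $0$ to $x$. The eigenvalues $z_i$, with multiplicities, are the zeros of $\det(T_L-e^{-hL})$.

By the Furstenberg–Kesten theorem, the singular values of $T_x$ have nonrandom exponential growth rates. Conservation of the Wronskian makes the singular values of $T_x(\bar z)$ inverse to those of $T_x(z)$. Also, $T_x(\bar z)$ is distributed as the complex conjugate of $T_x(z)$. The rates therefore come in pairs $\pm\gamma_j$ and are even in $y$.

We need to exclude accidental cancellations in the determinant. The matrix $T_x$ belongs to $G=Sp(2N,\mathbb C)$ for $\beta=1$ and to $G=SL(2N,\mathbb C)$ for $\beta=2$. Let $G_c$ be the unitary subgroup of $G$. For a polynomial $f$ in the matrix elements, put $\|f\|=\max_{G_c}|f|$, which is a norm on polynomial functions on $G$. At fixed $z$, and uniformly in $f$ of bounded degree,

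$$
\mathrm{Prob}\left(|f(T_1)|<\delta\,\|f\|\right)\to0\qquad(\delta\to0). \tag{7}
$$

These polynomials form a finite-dimensional space. By compactness it is enough to show that $f(T_1)\ne0$ almost surely whenever $\|f\|\neq0$.

To do so, consider the response to a smooth change of the potential,

$$
T_1^{-1}\delta T_1=\int_0^1T_x^{-1}\begin{pmatrix}0&0\\ \delta V&0\end{pmatrix}T_x\,dx .
$$

Suppose an element $B$ of the Lie algebra of $G$ is trace-orthogonal to all such variations. Then the block $B_{12}$ of $B(x)=T_xBT_x^{-1}$ vanishes identically. The equation of motion of $B(x)$ gives in turn

$$
B_{11}=B_{22},\qquad B_{21}=0,\qquad B_{11}'=0,\qquad \Big[B_{11},\int_0^x(E_\perp+V)\,dx'\Big]=0 .
$$

The last integrals almost surely span all Hermitian (for $\beta=1$, real symmetric) matrices. So $B$ is a traceless scalar, and $B=0$.

Hence, almost surely, the variations of finitely many Fourier coefficients of $V$ span the Lie algebra over $\mathbb C$. Fix the other coefficients. For complex values of the chosen ones, $T_1$ covers an open subset of $G$, so $f(T_1)$ is a nonzero entire function of them. Its real zeros have measure zero, which proves Eq. (7).

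Write $T_L=MT_1$, where $M$ is independent of $T_1$, and decompose $M=k_1\,\mathrm{diag}(s_j)\,k_2$ with $k_{1,2}\in G_c$. Take $f(g)=\det(Mg-w)$ with $w=e^{-hL}$. At $g=k_2^{-1}\mathrm{diag}(e^{i\theta_j})k_1^{-1}$ we have $f=\prod_j(s_je^{i\theta_j}-w)$. Each $\theta_j$ is uniform on the diagonal torus of $G_c$, so averaging $\ln|f|$ over the torus gives $\|f\|\ge\prod_j\max(s_j,w)$.

Conversely, $|\det(T_L-w)|\le\prod_j(s_j(T_L)+w)$. With Eq. (7), the two bounds yield

$$
\frac1L\ln\left|\det\left(T_L-e^{-hL}\right)\right|\to\sum_{j=1}^N\left[\gamma_j+\max(-\gamma_j,-h)\right]=\Phi \tag{8}
$$

in probability, for every $z$.

The left side of Eq. (8) is subharmonic. It is bounded above on compact sets as $L\to\infty$, by the law of large numbers for the suprema of $\ln\|T\|$ over unit segments. A sequence of subharmonic functions with such a bound either tends to $-\infty$ or has a subsequence converging in $L^1_{\rm loc}$ [11]. By Fubini's theorem, every sequence of lengths has a subsequence along which Eq. (8) holds almost surely for almost all $z$. Thus Eq. (8) holds in $L^1_{\rm loc}$ in probability, and its Laplacian gives Eq. (2).

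Equation (7) has a second consequence. Let $\Psi$ be a $2N\times k$ matrix of rank $k\le N$, independent of $V$. For $\beta=1$, assume that its columns span an isotropic plane, meaning that their mutual bilinear Wronskians vanish. Then, in probability,

$$
\frac1{2x}\ln\det\left(\Psi^\dagger T_x^\dagger T_x\Psi\right)\to\Gamma_k. \tag{9}
$$

The upper bound is immediate. For the lower bound, write $T_x=MT_1$ as above, and let $f(g)$ be the minor of $\mathrm{diag}(s_j)k_2g\Psi$ formed by the rows with the $k$ largest $s_j$. The group $G_c$ is transitive on the admissible $k$-planes. Hence $\|f\|$ equals the product of those $s_j$ times $(\det\Psi^\dagger\Psi)^{1/2}$, and Eq. (7) applies.

We turn to the central step, Eq. (3). The idea is to normalize a set of solutions by its accumulated Gram matrix, as in the double commutation method [12]. Gibbs weights of this kind appear in Refs. [9,10]. For $\beta=1$ and $k<N$ we need an additional variable. The real and imaginary parts of the solutions must be normalized together, and multiplication by $i$ then becomes the moving matrix $J$.

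Consider the Langevin equations

$$
\begin{aligned}
u'&=q,\qquad J'=\tfrac12[t,J],\\
q'&=E_\perp u-u\left(\epsilon+yJ_++\tfrac14t^2\right)+\left(V-qu^\dagger-uq^\dagger\right)u
\end{aligned} \tag{10}
$$

on the surface

$$
C\equiv q^\dagger u-u^\dagger q-2yJ_-=0. \tag{11}
$$

The Itô and Stratonovich interpretations coincide, because the equation for $u$ has no noise. The relation $J^2=-1$ gives

$$
J_+J_-=-J_-J_+,\qquad J_-^\dagger J_-=1+J_+^2 ,
$$

so $J_-$ is invertible. If an anti-Hermitian $\omega$ is orthogonal to all variations of $C$ in $u$ and $q$, then $u\omega=q\omega=0$. Equation (11) then gives $J_-\omega=0$, so $\omega=0$. The surface is therefore smooth, and $\delta(C)$ is well defined.

First we check that $F$ is confining. The only dangerous term is $y\,\mathrm{tr}\,tJ_+$, present for $\beta=1$. The matrix $w=J_+J_-^{-1}$ is symmetric, anticommutes with $J_-$, and has $w^2\le1$. By Eq. (11),

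$$
y\,\mathrm{tr}\,tJ_+=\tfrac y2\,\mathrm{tr}\,[t,w]J_-=\tfrac12\,\mathrm{tr}\,q^Tu[t,w].
$$

In the eigenbasis of $t$, the squared Hilbert–Schmidt norm of $u[t,w]$ is

$$
\tfrac12\sum_{ij}(t_i+t_j)(t_i-t_j)^2w_{ij}^2\le\tfrac12\sum_{ij}(t_i^3+t_j^3)w_{ij}^2\le\mathrm{tr}\,t^3 .
$$

Hence $|y\,\mathrm{tr}\,tJ_+|\le\frac78\mathrm{tr}\,q^Tq+\frac1{14}\mathrm{tr}\,t^3$. In both classes we obtain

$$
F\ge\mathrm{tr}\left[\tfrac18q^\dagger q+\tfrac1{84}t^3+\epsilon t-u^\dagger E_\perp u\right]. \tag{12}
$$

Bounds on $u$ and $q$ also bound $J$, through Eq. (11), so the sets $F\le\mathrm{const}$ are compact.

By Eq. (12), $e^{-F}$ is dominated by a Gaussian in $u$ and $q$. The corresponding integrals are evaluated in Eqs. (16) and (17) below and are finite. Thus $Z_k<\infty$, and all moments of $\mathrm{tr}\,t$ exist. Rescaling $u$ and $q$ by $|y|^{1/2}$ removes $y$ from the constraint, and the same estimates show that $Z_k$ is real-analytic for $y\neq0$.

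Next we show that the measure in Eq. (3) is stationary. Let $\{e_a\}$ be a trace-orthonormal basis of the matrices in which $V$ takes its values. Let $X_a$ be the vector field $\delta q=e_au$. Let $X_0$ be the vector field of Eq. (10) without the last term of $q'$. Since $X_aF=\mathrm{tr}\,e_a(qu^\dagger+uq^\dagger)$, the generator of Eq. (10) is

$$
\mathcal L=X_0+\sum_a\left[X_a^2-(X_aF)X_a\right]. \tag{13}
$$

All these fields preserve $du\,dq\,dJ$, and $X_aC=0$. Along $X_0$ we have

$$
\begin{gathered}
(q^\dagger u-u^\dagger q)'=y[t,J_+]=2yJ_-',\qquad (\mathrm{tr}\,tJ_+)'=\mathrm{tr}\,t'J_+,\\
\left(\mathrm{tr}\,q^\dagger q-\mathrm{tr}\,u^\dagger E_\perp u\right)'=-\mathrm{tr}\,t'\left(\epsilon+yJ_++\tfrac14t^2\right).
\end{gathered}
$$

Thus $X_0$ conserves both $C$ and $F$. Each term in the sum in Eq. (13) equals $e^FX_ae^{-F}X_a$. It follows that $\int\mathcal Lf\,\delta(C)e^{-F}=0$ for every smooth $f$ of compact support.

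Moreover, $\mathcal LF\le\mathrm{const}\cdot\mathrm{tr}\,t$, which together with Eq. (12) excludes explosion. For a nonexploding diffusion with smooth coefficients, a probability measure that annihilates all such $\mathcal Lf$ is stationary [13]. We start the process from this measure, independently of $V$.

To recover the Schrödinger equation, define $g'=\frac12tg$ with $g(0)=1$, and put $R=ug$. Then $J(x)g=gJ(0)$ and $R'=vg$, where $v=q+\frac12ut$. One more differentiation gives

$$
\begin{aligned}
R''&=\left(q'+qt+\tfrac12ut'+\tfrac14ut^2\right)g\\
&=(E_\perp+V)R-u\left[\epsilon+yJ_++\tfrac12(q^\dagger u-u^\dagger q)\right]g\\
&=(E_\perp+V)R-R\,[\epsilon+yJ(0)].
\end{aligned} \tag{14}
$$

Let the $k$ columns of $e_0$ span the eigenspace $J(0)=i$, and put $e=ge_0$, so that $Je=ie$. The columns of $\psi=Re_0=ue$ solve Eq. (6). Equation (11) gives

$$
\psi'^\dagger\psi-\psi^\dagger\psi'=2iy\,e^\dagger e ,
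$$

so these solutions are independent. For $\beta=1$ it also gives $\psi'^T\psi-\psi^T\psi'=y\,e^T(J-J^T)e=0$. Therefore Eq. (9) applies to them.

Now consider the positive ratio

$$
\frac{\det\left[e^\dagger(u^\dagger u+v^\dagger v)e\right]}{|\det g|^{\beta}} .
$$

For $\beta=2$, take $e_0=1$; the ratio is then $\det(u^\dagger u+v^\dagger v)$. For $\beta=1$, normalize $e_0$ so that the denominator equals $|\det(e,\bar e)|$; the ratio is then independent of the basis $e$ of the eigenspace. In both cases it is a function of $(u,q,J)$ alone. It is thus stationary and does not affect growth rates.

Since $\ln|\det g|=\frac12\int_0^x\mathrm{tr}\,t\,dx'$, Eq. (9) shows that the spatial average of $\frac\beta4\mathrm{tr}\,t$ tends to $\Gamma_k$. By the ergodic theorem this convergence also holds in the mean. Hence $\Gamma_k=\frac\beta4\langle\mathrm{tr}\,t\rangle$, which is Eq. (3). Uniqueness of the stationary state was not needed.

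To get Eq. (5), rotate $u$ to diagonal form with entries $\sqrt{t_i}$. The Jacobian is $\Delta^2(t)\prod_it_i^{N-k}$, where $\Delta$ is the Vandermonde determinant. The integral over $q$ is Gaussian. A diagonal constraint fixes $\mathrm{Im}\,q_{ii}=-y/\sqrt{t_i}$ and gives $t_i^{-1/2}e^{-y^2/t_i}$. An off-diagonal constraint gives $(t_i+t_j)^{-1}$. The product of these factors is Eq. (5).

Let us now apply these formulas to weak disorder. We take $\epsilon\to\infty$ at fixed $N$, $E_\perp$, $a$ and $h/h_c$, where

$$
a=\frac{4\sqrt\epsilon\,|y|}{\beta},\qquad h_c=\frac1{4\epsilon}.
$$

By evenness we may take $y>0$. After $u\to u/\sqrt\epsilon$, the constraint becomes

$$
b\equiv\frac2\beta\left(q^\dagger u-u^\dagger q\right)=aJ_- ,
$$

and $F\to\mathrm{tr}(q^\dagger q+u^\dagger u)$. Equation (12) justifies this limit in $\langle\mathrm{tr}\,t\rangle$ by dominated convergence.

We may therefore use the Gaussian weight in Eq. (3). It gives

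$$
Z_k\propto\epsilon^{d/2-Nk}\int dJ\,\rho(aJ_-).
$$

Here $\rho$ is the probability density of $b$, and $d$ is the number of real components of $b$: $d=k^2$ for $\beta=2$ and $d=k(2k-1)$ for $\beta=1$. With $n=N-k$, the result is

$$
\frac{\Gamma_k}{h_c}=\sum_{j=n+1}^N[1+\beta(j-1)]-\frac\beta2\,a\,\partial_a\ln W_k(a), \tag{15}
$$

where $W_k$ is computed next for each class.

For $\beta=2$, put $w_\pm=(q\pm iu)/\sqrt2$. The constraint reads $w_-^\dagger w_-=w_+^\dagger w_++a$, and both sides involve independent Wishart matrices. Hence $\rho(ia)\propto W_k$, with

$$
W_k=e^{-ka}\int_{\lambda_i>0}\Delta^2(\lambda)\prod_{i=1}^k\lambda_i^n(\lambda_i+a)^ne^{-2\lambda_i}d\lambda_i. \tag{16}
$$

At $k=N$ the integrand is the Laguerre ensemble known from reflection by absorbing waveguides [14].

For $\beta=1$, an orthogonal rotation $O$ brings $J$ to $2\times2$ blocks $\sigma_z\sinh r_i+i\sigma_y\cosh r_i$. The singular values of $J_-$ are $c_i=\cosh r_i$. The measure $dJ$ is the volume of the invariant metric $\mathrm{tr}\,dJ^2$. A rotation within block $i$ contributes the factor $\sinh r_i$. The four rotations mixing blocks $i$ and $j$ have squared lengths proportional to $1\pm\cosh(r_i+r_j)$ and $1\pm\cosh(r_i-r_j)$. Therefore

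$$
dJ\propto|\Delta(c^2)|\,dc\,dO,\qquad c_i\ge1 .
$$

The Fourier transform of $\rho$ is $\prod_{i=1}^k(1+\omega_i^2)^{-N}$, where $\omega_i$ are the singular values of the conjugate antisymmetric matrix. We invert it with Harish-Chandra's formula, as is done for antisymmetric product ensembles [15]. This formula states that the $O(2k)$ average of a plane wave is proportional to $\det[\cos\omega_ic_j]/\Delta(\omega^2)\Delta(c^2)$. The flat measure is $\Delta^2(\omega^2)d\omega$, and $\Delta(\omega^2)=\det[(1+\omega_i^2)^{j-1}]$. For $b$ with singular values $c_i$ this gives $\rho\propto\det[g_{n+j}(c_i)]/\Delta(c^2)$. Thus $\int dJ\,\rho(aJ_-)\propto a^{-k^2}W_k$, with

$$
W_k=\int_{a<c_1<\dots<c_k}\det\left[g_{n+j}(c_i)\right]_{i,j=1}^k dc,\qquad 
g_l(c)=\int_{-\infty}^\infty\frac{\cos\omega c\;d\omega}{(1+\omega^2)^l}. \tag{17}
$$

Differentiating $Z_k$ in $\epsilon$ gives Eq. (15) in both classes. At $a\to0$ we recover the standard equidistant exponents $\gamma_j=[1+\beta(j-1)]h_c$ [16]. These are the fields at which successive eigenvalue lines meet the real axis.

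The transition is controlled by $\gamma_1=\Gamma_N-\Gamma_{N-1}$, which can be found in closed form. For $c>0$, $g_l(c)$ is $e^{-c}$ times a polynomial of degree $l-1$. For $n=0$ the determinant in Eq. (17) is therefore proportional to $\Delta(c)e^{-\sum c_i}$. Thus $W_N\propto e^{-Na}$, which also follows from Eq. (16) for $\beta=2$.

For $n=1$, note that $g_l'(0^+)=0$ for all $l\ge2$, whereas $g_1'(0^+)\ne0$. The determinant for $n=1$ is thus obtained from that for $n=0$ by differentiating in one variable at zero. After the shift $c_i=\lambda_i+a$, it becomes, up to a constant,

$$
e^{-(N-1)a}\,\Delta(\lambda)\,e^{-\sum\lambda_i}\,(1+\partial_a)\prod_{i=1}^{N-1}(\lambda_i+a).
$$

Here, and in Eq. (16) with $n=1$, the $2\lambda_i$ are distributed as the eigenvalues of $XX^\dagger$. The matrix $X$ is $(N-1)\times N$, with real or complex Gaussian entries of unit variance. The Cauchy–Binet formula gives $\langle\det(2a+XX^\dagger)\rangle=(N-1)!\,L^1_{N-1}(-2a)$, a Laguerre polynomial. Consequently

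$$
\frac{\gamma_1}{h_c}=1+\frac{\beta a}2\left[1+\partial_a\ln Q(a)\right],\qquad Q(a)=(1+\partial_a)^{2-\beta}L^1_{N-1}(-2a). \tag{18}
$$

For $N=1$ both classes give $\gamma_1=h_c+|y|/2\sqrt\epsilon$, the known result for a chain [2].

The density converges together with the exponents. Indeed, $0\le\Phi\le\Gamma_N$. Also, $\Gamma_N$ increases with $|y|$, because at $h=0$ the determinant in Eq. (8) is entire of order $1/2$ with real zeros. So $\Phi/h_c$ is locally bounded in the plane rescaled by $\sqrt\epsilon$, and its Laplacian converges as a distribution.

Each $\Gamma_k$ is subharmonic, being the growth rate of the $k$th exterior power of an entire transfer matrix [17]. In the present limit it depends on $a$ only and is therefore convex, while $\Gamma_N$ is linear for $a>0$. Hence $\gamma_1$ and $\gamma_1+\gamma_2$ are concave and nonnegative on $a>0$, so they are nondecreasing. In particular,

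$$
\gamma_1\ge h_c,\qquad \gamma_1+\gamma_2\ge(2+\beta)h_c .
$$

For $h\le h_c$ the density is thus concentrated on the real axis. For $h_c<h\le(1+\beta/2)h_c$, only $\gamma_1$ can lie below $h$, and

$$
\Phi=\Gamma_N-Nh+\max(h-\gamma_1,0). \tag{19}
$$

Finally we take the thick-wire limit $N\to\infty$, which is the diffusive regime of Ref. [4]. The density of states per unit length is $\nu S=N/2\pi\sqrt\epsilon$. The backscattering probability per unit length is $\beta N/4\epsilon$, giving the diffusion coefficient $D=4\epsilon^{3/2}/\beta N$. The localization length, defined as in Ref. [4] for $\beta=2$, is $L_c=\beta\pi\nu SD=2\epsilon$. Therefore

$$
h_c=\frac1{2L_c}. \tag{20}
$$

The smaller value $(8L_c)^{-1}$ was obtained in Ref. [4] from the growth of a disorder-averaged correlator. That average decays four times more slowly than a typical wave function, and it is the typical rate that enters Eq. (8).

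We keep fixed the variable $\tilde y=2yL_c^2/D$ of Ref. [4], and set $\mu=2/\beta$. Then $2Na=\mu^2|\tilde y|$ and $\Gamma_N/h_c=\mathrm{const}+|\tilde y|/\beta$. The series for $Q(a)/Q(0)$ converges locally uniformly to ${}_0F_1(\mu+1;\mu^2|\tilde y|)$. Equation (18) becomes $\gamma_1=h_c\,\varphi(|\tilde y|)$, with

$$
\varphi(s)=\sqrt s\;\frac{I_{\mu-1}(2\mu\sqrt s)}{I_\mu(2\mu\sqrt s)}=
\begin{cases}1+\frac12s-\frac1{12}s^2+\dots,&\beta=2,\\[2pt] 1+\frac23s-\frac29s^2+\dots,&\beta=1,\end{cases} \tag{21}
$$

where $I_\mu$ is the modified Bessel function.

Let $\tilde y_1>0$ be the solution of $\varphi(\tilde y_1)=h/h_c$. For $h_c<h\le(1+\beta/2)h_c$, Eqs. (2) and (19) give the normalized distribution of imaginary parts:

$$
\begin{aligned}
\mathcal P(\tilde y)={}&[1-\beta\varphi'(0)]\,\delta(\tilde y)
+\frac\beta2\,\varphi'(\tilde y_1)\left[\delta(\tilde y-\tilde y_1)+\delta(\tilde y+\tilde y_1)\right]\\
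&-\frac\beta2\,\varphi''(|\tilde y|)\,\theta(\tilde y_1-|\tilde y|).
\end{aligned} \tag{22}
$$

The first coefficient is $0$ for $\beta=2$ and $1/3$ for $\beta=1$. The weight on the real axis does drop at $h_c$, but the eigenvalues leave it with arbitrarily small imaginary parts:

$$
\tilde y_1\simeq2\left(\frac h{h_c}-1\right)\quad(\beta=2),\qquad 
\tilde y_1\simeq\frac32\left(\frac h{h_c}-1\right)\quad(\beta=1). \tag{23}
$$

Just above the transition, two sharp lines separate linearly in $h-h_c$. Between them is a continuum of height $1/6$ for $\beta=2$ and $2/9$ for $\beta=1$. The distribution tends to $\delta(\tilde y)$ as $h\downarrow h_c$, so there is no jump to a broad distribution.

The equation $\varphi(\tilde y_1)=h/h_c$ gives the outer edge of the spectrum at every $h>h_c$. For $h\gg h_c$ it yields $|y|\simeq2Dh^2$, which is the edge of the flat distribution found in Refs. [4,5].

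In conclusion, Eqs. (2)–(4) give the limiting complex spectrum of the multichannel Hamiltonian (1) without approximation, for broken time-reversal symmetry and for the real potentials relevant to flux lines. Wires differ from chains by a sequence of eigenvalue lines and a continuum between them. Their transition is nevertheless continuous, and in the diffusive regime it occurs at $h_c=(2L_c)^{-1}$. These statements concern the eigenvalue density of an infinite ring. Finite-size corrections, eigenfunction correlations and films are not treated here.

---

[1] N. Hatano and D. R. Nelson, Phys. Rev. Lett. **77**, 570 (1996).

[2] P. W. Brouwer, P. G. Silvestrov, and C. W. J. Beenakker, Phys. Rev. B **56**, R4333 (1997).

[3] I. Ya. Goldsheid and B. A. Khoruzhenko, Phys. Rev. Lett. **80**, 2897 (1998).

[4] A. V. Kolesnikov and K. B. Efetov, arXiv:cond-mat/0001263.

[5] K. B. Efetov, Phys. Rev. Lett. **79**, 491 (1997).

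[6] L. G. Molinari, arXiv:0808.1241.

[7] K. Sun and H. Hu, arXiv:2507.09447.

[8] Y. V. Fyodorov and P. Le Doussal, arXiv:2610.27154.

[9] Y. V. Fyodorov, arXiv:2611.21067.

[10] A. Grabsch, arXiv:2611.34455.

[11] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983), Theorem 4.1.9.

[12] F. Gesztesy and G. Teschl, Proc. Amer. Math. Soc. **124**, 1831 (1996).

[13] P. Echeverría, Z. Wahrsch. Verw. Gebiete **61**, 1 (1982); S. N. Ethier and T. G. Kurtz, *Markov Processes* (Wiley, 1986), Chap. 4, Theorem 9.17.

[14] C. W. J. Beenakker, J. C. J. Paasschens, and P. W. Brouwer, Phys. Rev. Lett. **76**, 1368 (1996); N. A. Bruce and J. T. Chalker, J. Phys. A **29**, 3761 (1996).

[15] Harish-Chandra, Amer. J. Math. **79**, 87 (1957); P. J. Forrester, J. R. Ipsen, D.-Z. Liu, and L. Zhang, Random Matrices Theory Appl. **8**, 1950015 (2019).

[16] C. W. J. Beenakker, Rev. Mod. Phys. **69**, 731 (1997).

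[17] W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983); Commun. Math. Phys. **90**, 207 (1983).
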